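# Directed simplicial and cubical approximation with general targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnan's directed simplicial approximation theorem requires the target to be the triangulation of a cubical set. We extend it, with its diagrams and boundary conditions, to a larger class of targets that includes the classifying spaces of all cancellative categories. When the domain is a finite ordered simplicial complex, we prove approximation for every semisimplicial target, and for every target whatever if the map is piecewise monotone. For finite loop-free domains of any dimension, we prove cubical approximation into an arbitrary cubical set, using only symmetries and connections. Two finite examples show that the unrestricted simplicial and cubical statements are false.

## 1. Introduction

As in [K1], $|X|$ denotes the directed realization of a simplicial or cubical set in the category of streams. We write $f\rightsquigarrow g$ if there is a directed homotopy from $f$ to $g$. The equivalence relation this generates is *d-homotopy*, written $\simeq$, and $[|K|,|X|]$ is the set of d-homotopy classes of directed maps.

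Let $\mathrm{sd}_N$ be $N$-fold edgewise subdivision. We identify $|\mathrm{sd}_NK|$ with $|K|$. There are natural maps $\gamma_0,\dots,\gamma_{N-1}:\mathrm{sd}_NK\to K$, recalled in §2. Put $\mu_N=\gamma_{\lfloor N/2\rfloor}$.

### Previous results

- Fajstrup [F] proved cubical approximation for directed paths and their homotopies. Ziemiański [Z] gave combinatorial models of directed path spaces of precubical sets.
- Krishnan [K1, §8.3] proved that every directed map $|K|\to|\mathrm{tri}\,D|$, with $K$ finite and $D$ a cubical set, is d-homotopic to a simplicial map on some $\mathrm{sd}_{2^k}K$. His theorem holds for diagrams and has a relative form. He deduced cubical approximation for targets $\mathrm{qua}\,X$, where $\mathrm{qua}$ is right adjoint to triangulation.
- The sequel [K2] describes directed homotopy classes combinatorially for arbitrary cubical domains when the target is a *cubcat*. This is a cubical set with compositions and with operations indexed by monotone maps of topological cubes.

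To our knowledge these are the strongest results available. In higher dimensions the simplicial theorem needs a cubical target, and the cubical theorems need a target with diagonals and other operations.

### New results

For a simplicial set $X$, let $\widetilde X$ be its double décalage. Thus $\widetilde X_k=X_{k+2}$, and simplicial operators fix the first and last vertices. Deleting these two vertices defines $\pi:\widetilde X\to X$. We call $X$

- **thin** if $\widetilde X$ is the nerve of a preorder;
- **inner-regular** if $d_i\sigma$ is nondegenerate whenever $\sigma\in X_n$ is nondegenerate and $0<i<n$;
- **ordered** if $X_0$ has a linear order in which the vertices of every nondegenerate simplex strictly increase.

Every $\mathrm{tri}\,D$ is thin and inner-regular, and nerves of posets, groupoids and cancellative monoids are thin (Lemma 1). Semisimplicial sets, with degeneracies freely added, are inner-regular. Ordered simplicial complexes are ordered, and ordered simplicial sets are inner-regular.

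**Theorem A.** *Let $K,X$ be diagrams of simplicial sets indexed by a small category, with $\coprod_gK(g)$ finite and every $X(g)$ thin. Let $f:|K|\to|X|$ be a directed map of diagrams, and let $0<t<1$. For all large $N$ there are a simplicial map of diagrams $\psi:\mathrm{sd}_NK\to X$ and natural directed homotopies $f'\rightsquigarrow f$ and $f'\rightsquigarrow|\psi|$. Whenever $\beta:B\to K$ and $\alpha:B\to X$ satisfy $f|\beta|=|\alpha|$, we have*
$$\psi\circ\mathrm{sd}_N\beta=\alpha\circ\gamma_{\lfloor Nt\rfloor}.$$

The main theorem of [K1] is the case $X=\mathrm{tri}\,D$, $N=2^k$, $t=5/16$. (Its boundary map is written as a word in two generators. We read that word as the map its proof produces, namely $\gamma_{5N/16}$.) The remark after Lemma 6 shows that thin targets include directed homotopy types that no $\mathrm{tri}\,D$ has.

Call $f:|K|\to|X|$ *piecewise monotone* if every simplex $|\Delta^n|\to|K|$ has a finite closed cover on each member of which $f$ lifts to a continuous order-preserving map into a simplex of $X$. The *carrier* of a point is the smallest subcomplex containing it.

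**Theorem B.** *Let $K$ be finite and $f:|K|\to|X|$ directed. Assume one of the following:*

1. *$X$ is ordered;*
2. *$K$ is ordered and $X$ is inner-regular;*
3. *$K$ is ordered, $X$ is arbitrary, and $f$ is piecewise monotone.*

*For all large $N$ there are a simplicial map $\psi:\mathrm{sd}_NK\to X$ and directed homotopies $f'\rightsquigarrow f$ and $f'\rightsquigarrow|\psi|$. The track of each point $p$ stays in the carrier of $f(p)$.*

Cubical sets have only faces and degeneracies, as in [K1]. A map $[0,1]^k\to[0,1]^m$ is *read-once* if each component is $0$, $1$, or an expression in the variables using $\min$ and $\max$, with each variable occurring at most once in the whole tuple. These are the composites of faces, degeneracies, permutations and connections.

We call a map $|C|\to|D|$ **cubical** if on each cube of $C$ it is a read-once map followed by a cube of $D$. Such a map preserves skeleta. Let $[C,D]_\square$ be the set of cubical maps modulo the equivalence relation generated by cubical maps on $C\otimes\square^1$. A precubical set is *loop-free* if it has no directed cycle of edges.

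**Theorem C.** *For every finite loop-free precubical set $C$ and every cubical set $D$, the map*
$$\operatorname*{colim}_k\,[\mathrm{sd}_{3^k}C,D]_\square\longrightarrow[|C|,|D|]$$
*is bijective, where the transition maps are induced by $\mu_3$. The same holds for maps of pairs.*

In particular, directed cellular approximation holds for these domains in every dimension, after subdivision. The pair $(\square^n,\partial\square^n)$ gives a combinatorial description of the directed homotopy monoids of any based cubical set.

**Theorem D.**

1. *There are finite simplicial sets $K,X$ and a directed map $|K|\to|X|$ that is not homotopic, even classically, to a simplicial map on any $\mathrm{sd}_NK$.*
2. *There are finite two-dimensional precubical sets $C,D$ and a piecewise linear directed map $|C|\to|D|$ that is not homotopic, even classically, to a cubical map on any $\mathrm{sd}_NC$.*

Write $[K,X]_\Delta$ for the simplicial maps modulo zigzags of simplicial homotopies.

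**Corollary E.** *Let $K$ be finite. Suppose that $X$ is thin, or that $X$ is ordered, or that $K$ is ordered and $X$ is inner-regular. Then $\operatorname*{colim}_k[\mathrm{sd}_{3^k}K,X]_\Delta\to[|K|,|X|]$ is bijective.*

We do not decide whether piecewise monotonicity can be dropped from B(3), or whether every map from a finite domain to an inner-regular target has a simplicial approximation.

The step-function model of realization used below is due to Besser, Drinfeld and Grayson; see [Dr]. The idea of lifting locally to an ordered target and then rounding is Krishnan's [K1]. The view of $\widetilde X$ as the union of the factorization intervals of $X$ comes from [GKT].

## 2. Preliminaries

### Step functions

A point of $|\Delta^n|$ is a nondecreasing right-continuous function $u:[0,1)\to[n]$. Its coordinates $0\le a_1\le\dots\le a_n\le1$ are given by $u(r)=\#\{i:a_i\le r\}$. The order on $|\Delta^n|$ is pointwise, so $u\le u'$ means $a_i(u)\ge a_i(u')$ for all $i$. Points of $|X|$ are written $[\sigma,u]$.

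An *increasing segment* in $|X|$ is the image of a straight segment from $u$ to some $u'\ge u$ in a simplex. Unwinding the definition in [K1], $y\le_Uz$ for an open set $U$ means that finitely many increasing segments in $U$ lead from $y$ to $z$. A continuous map $f$ is *directed* if $y\le_{f^{-1}U}z$ implies $f(y)\le_Uf(z)$. This can be checked locally and on increasing segments.

Realization preserves finite products [K1]. A continuous map on a product is directed if it is directed in each variable, since an increasing segment can be replaced by a fine staircase. For cubical sets, $|D|=|\mathrm{tri}\,D|$ [K1].

For $y=[\sigma,u]$ and $r_0\le\dots\le r_k$, define the *sample*
$$y(r_0,\dots,r_k)=\sigma(u(r_0),\dots,u(r_k))\in X_k.$$
Here $\sigma(i_0,\dots,i_k)$ is the pullback of $\sigma$ along $l\mapsto i_l$. Samples do not depend on the representative, and together they determine $y$. Nearby points of a simplex agree outside a set of small measure. Hence:

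**(S)** For a random tuple $r_0\le\dots\le r_k$ with atomless marginals, the probability that $y(r_0,\dots,r_k)$ equals a given simplex is continuous in $y$.

### Subdivision and reparametrization

We have $(\mathrm{sd}_NK)_k=K_{N(k+1)-1}$, and $\gamma_j$ restricts to the $j$th of the $N$ consecutive blocks of $k+1$ vertices. Geometrically, $\mathrm{sd}_N\Delta^n$ is the Freudenthal triangulation of mesh $1/N$ in the coordinates $a_i$. The point $u$ corresponds to the step function $s\mapsto u_s$ with values in the vertices of $\mathrm{sd}_N\Delta^n$, where
$$u_s(r)=u\big((\lfloor Nr\rfloor+s)/N\big).$$
The small simplices are affinely order-embedded, so $|\mathrm{sd}_NK|=|K|$ as streams. Since $\mathrm{sd}_N$ preserves products and colimits, $\mathrm{sd}_N\mathrm{tri}=\mathrm{tri}\,\mathrm{sd}_N$.

If $K$ is finite and ordered, so is $\mathrm{sd}_NK$: number the vertices of $K$ by $h$, and order the new vertices by $\int h(v(r))\,dr$, breaking ties arbitrarily. It follows that subdivisions of finite loop-free precubical sets are loop-free.

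Let $\mathcal M$ be the convex space of continuous nondecreasing surjections $[0,1]\to[0,1]$. It acts naturally on realizations by
$$\Phi\cdot[\sigma,(a_i)]=[\sigma,(\Phi(a_i))],$$
and $\Phi\cdot y$ lies in the carrier of $y$. For a compact interval $J$ of positive length, let $\chi_J\in\mathcal M$ rise affinely from $0$ to $1$ on $J$. Then $\chi_J\cdot y$ is $y$ restricted to $J$ and rescaled. The map $|\gamma_j|$ is the action of $\chi_{[j/N,(j+1)/N]}$.

### Three lemmas

**Lemma 1.**

1. *For a cubical set $D$, the simplicial set $\mathrm{tri}\,D$ is inner-regular, and $\widetilde{\mathrm{tri}\,D}=\coprod_d\operatorname{ner}[1]^{\dim d}$, where $d$ runs over the nondegenerate cubes.*
2. *The nerve of a category is thin if $xu=yu$ and $vx=vy$ together imply $x=y$. This holds in every left or right cancellative category.*

*Proof.* (1) The cubical set $D$ is built by attaching its nondegenerate cubes along their boundaries. A chain in $[1]^m$ lies outside the boundary exactly when it runs from bottom to top. So each simplex of $\mathrm{tri}\,D$ is uniquely a nondegenerate cube together with a bottom-to-top chain in it, and the simplex is nondegenerate exactly when the chain is strict. Both claims follow.

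(2) The double décalage is the nerve of the category whose objects are composable pairs $(u,v)$ and whose morphisms are $x:(u,vx)\to(xu,v)$. The hypothesis says that parallel morphisms coincide. ∎

**Lemma 2.** *Let $f:|K|\to|X|$ be directed. Let $\Phi,\Psi:|K|\to\mathcal M$ be continuous and nonincreasing along increasing segments. Then $p\mapsto\Phi_p\cdot f(p)$ is directed. If $\Phi\ge\Psi$, then $\Phi\cdot f\rightsquigarrow\Psi\cdot f$ within the carriers of $f$. In particular, $\max(\Phi,\mathrm{id})\cdot f$ has directed homotopies to both $f$ and $\Phi\cdot f$.*

*Proof.* For an increasing segment $c$, the map $(s,y)\mapsto\Phi_{c(s)}\cdot y$ is continuous. On each simplex it is order-preserving in each variable, so it is directed. Composing with $s\mapsto(s,f(c(s)))$ proves the first claim. For the second, apply the first to $(1-\lambda)\Phi_p+\lambda\Psi_p$ on $|K|\times[0,1]$. ∎

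For a preorder $P$, the points of $|\operatorname{ner}P|$ are the nondecreasing right-continuous step functions $[0,1)\to P$. If $y\le z$ pointwise, let $y*_\lambda z$ equal $y$ on $[0,1-\lambda)$ and $z$ on $[1-\lambda,1)$. This operation is continuous and directed, because it realizes the evaluation map $P^{[1]}\times[1]\to P$.

**Lemma 3.** *A continuous map to $|\operatorname{ner}P|$ that is pointwise nondecreasing along increasing segments is directed.*

*Proof.* Let $c$ be a continuous, pointwise nondecreasing path in an open set $U$. We have $c(s)*_\lambda c(s)=c(s)$. By compactness, the path $\lambda\mapsto c(s)*_\lambda c(s')$ lies in $U$ whenever $s'-s\ge0$ is small enough. Hence $c(0)\le_Uc(1)$. ∎

## 3. Thin targets

Let $\widetilde X=\operatorname{ner}P$, so that $P=X_2$ as a set. Fix $t$ and put $J=[t/2,t]$. We construct natural local lifts to $P$ by a majority vote among samples.

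A *frame* is a product $W=A\times B$ of compact intervals of positive length, with $A\subset(0,t/2)$ and $B\subset(t,1)$. Given $(a,b),(a',b')\in W$, sort their entries as $a_-\le a_+<b_-\le b_+$. Call the two pairs *$y$-related* if
$$y(a_-,a_+,b_-,b_+)=e(0,0,1,1)\quad\text{for some }e\in X_1.$$
A pair is *typical for $y$* if it is $y$-related to more than half of $W$, in Lebesgue measure. Let $U_W$ be the set of $y$ whose typical pairs have positive measure. The sets $U_W$ cover $|X|$, since $[\sigma,u]\in U_W$ whenever $u$ is constant on $A$ and on $B$.

**Lemma 4.** *The set $U_W$ is open. For $y\in U_W$ and $r\in J$, the element*
$$\ell_W(y,r)=y(a,r,b)\in P$$
*is the same for all typical pairs $(a,b)$. If $[\sigma,u]\in U_W$, there are $i,j$ such that*
$$\ell_W([\sigma,u'],r)=\sigma(i,u'(r),j)\tag{1}$$
*for all $u'$ near $u$ and all $r\in J$. A simplicial map between thin simplicial sets maps $U_W$ into $U_W$ and commutes with $\ell_W$.*

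*Proof.* For two related pairs, regard
$$y(a_-,a_+,r,b_-,b_+)\quad\text{and}\quad y(a_-,a_-,r,b_+,b_+)$$
as $2$-simplices of $\widetilde X$. Both have vertices $e(0,0,1)$, $y(a_-,r,b_+)$ and $e(0,1,1)$. By thinness they are equal. Taking faces in $X$ shows that all four samples $y(a_\pm,r,b_\pm)$ coincide. Any two typical pairs are related to a common pair, so $\ell_W$ is well defined.

Choose a typical pair $(a,b)$ for $[\sigma,u]$ that avoids the jumps of $u$. For $(u',a',b')$ near $(u,a,b)$ we have $u'(a')=u(a)$ and $u'(b')=u(b)$, and $u'=u$ outside a set of small measure. So $(a',b')$ is typical for $[\sigma,u']$. This proves openness and (1). Finally, simplicial maps preserve relatedness and hence typicality. ∎

By (1), $\ell_W$ is monotone for $\le_{U_W}$ and the order of $J$. For an open set $V\subset U_W$, a *$V$-chain* is a sequence $(y_i,r_i)_{i=0}^k$ with $y_0\le_V\dots\le_Vy_k$ and $r_0\le\dots\le r_k$ in $J$. It determines a simplex
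$$E_W\big((y_i,r_i)_i\big)=\pi\big(\ell_W(y_0,r_0),\dots,\ell_W(y_k,r_k)\big)\in X_k.$$

**Lemma 5.** *If $x\in U_W$ for each of finitely many frames $W$, then $x$ has an open neighbourhood $V$ such that all these $E_W$ agree on $V$-chains.*

*Proof.* Choose $W'=A'\times B'$ with $x\in U_{W'}$, with $A'$ to the left of all the given $A$, and with $B'$ to the right of all the given $B$. It suffices to compare one $W$ with $W'$.

For $\omega\in X_3$, let $V_\omega$ consist of those $y\in U_W\cap U_{W'}$ for which $y(a',a,b,b')=\omega$ on a positive-measure set of choices of typical pairs $(a,b)\in W$ and $(a',b')\in W'$. These sets cover $U_W\cap U_{W'}$, and they are open by the argument of Lemma 4. Take $V=V_\omega$ containing $x$.

View $\omega$ as an edge $p\le q$ of $\operatorname{ner}P$. For $y\in V$, the sample $y(a',a,r,b,b')$ shows that
$$p\le\ell_{W'}(y,r)\le q,\qquad \ell_W(y,r)=\pi\big(p,\ell_{W'}(y,r),q\big).$$
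Given a $V$-chain, put $z_i=\ell_{W'}(y_i,r_i)$. The simplex $\pi(p,z_0,\dots,z_k,q)\in X_{k+2}=\widetilde X_k$ has vertices $\ell_W(y_i,r_i)$, so it is the chain of these elements. Applying $\pi$ again gives $E_W=\pi(z_0,\dots,z_k)=E_{W'}$. ∎

### Proof of Theorem A

**Choice of $N$.** Choose finitely many compact sets $Z_m$, each in one $|K(g)|$, whose interiors cover $\coprod_g|K(g)|$, together with frames $W_m$ such that $f(Z_m)\subset U_{W_m}$. Add all images of the $Z_m$ under structure maps, keeping their frames. The family stays finite, because there are only finitely many simplicial maps between the nonempty $K(g)$. The inclusions $f(Z_m)\subset U_{W_m}$ persist by Lemma 4. Write $\ell_m,E_m$ for $\ell_{W_m},E_{W_m}$.

For each point $p$, apply Lemma 5 to $f(p)$ and the frames with $p\in Z_m$, obtaining $V_p$. Put
$$O_p=f^{-1}(V_p)\setminus\bigcup_{m:\ p\notin Z_m}Z_m.$$
Apply the Lebesgue number lemma to the finitely many nondegenerate simplices. For large $N$, every closed ball of radius $2/N$ in a simplex of $K$, in the supremum norm of the coordinates, maps into some $O_p$. This includes degenerate simplices, since degeneracies are $1$-Lipschitz. Balls are convex, so:

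**(∗)** On the $f$-image of an increasing sequence in such a ball, with nondecreasing times in $J$, all the $E_m$ for which $Z_m$ meets the image of the ball are defined and agree.

**The approximation.** Take $N\ge2$ and $N\ge1/t$. Put
$$u^+(r)=u(\max(r,1/N)),\qquad u^-(r)=u(\max(r/2,\ r-1/N)).$$
These operations, and $u\mapsto u_s$, commute with simplicial operators, so they are defined on points of $|K|$. The formulas give $u^-\le(u_s)^+$ for all $s$, and both points lie within $2/N$ of $u$. Also $p^-=\Theta\cdot p$, where $\Theta(a)=\min(2a,a+1/N,1)\ge a$.

For a simplex $\nu$ of $\mathrm{sd}_NK$ with vertices $v_0,\dots,v_k$, define
$$\psi(\nu)=E_m\big((f(v_i^+),t)_i\big),$$
where $Z_m$ is any member of the family meeting the image of $\nu$. By (∗) this does not depend on $m$. It commutes with simplicial operators: for a face, choose $Z_m$ meeting that face. It is natural by Lemma 4, since the family is closed under structure maps.

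**The homotopies.** For $p\in Z_m$, define points of $|\operatorname{ner}P|$ by
$$g_0(p)(s)=\ell_m\big(f(p^-),\,t(1+s)/2\big),\qquad g_1(p)(s)=\ell_m\big(f((p_s)^+),\,t\big).$$
Since $u^-\le(u_s)^+$ within one ball, $g_0(p)\le g_1(p)$ pointwise.

On the interior of $Z_m$, both maps are continuous and nondecreasing along increasing segments. For $g_0$ this follows from (1). For $g_1$ it holds because on each small simplex $g_1$ is the realization of a simplicial map. By Lemma 3,
$$H(p,\lambda)=|\pi|\big(g_0(p)*_\lambda g_1(p)\big)$$
is directed there.

Every sample of $H(p,\lambda)$ is a value of $E_m$ on a chain as in (∗). So $H$ does not depend on $m$. It is therefore a natural directed homotopy on all of $|K|$, from $p\mapsto\chi_J\cdot f(\Theta\cdot p)$ to $|\psi|$.

Put $f'(p)=\max(\chi_J,\mathrm{id})\cdot f(\Theta\cdot p)$. Lemma 2, applied in the domain and the target, gives natural homotopies $f'\rightsquigarrow f$ and $f'\rightsquigarrow H(-,0)$. Concatenating the second with $H$ gives $f'\rightsquigarrow|\psi|$.

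**The boundary condition.** Realization is faithful, so it suffices to consider the finitely many nondegenerate simplices $\kappa$ of $K$ for which $f|\kappa|=|\sigma|$ for some simplex $\sigma$ of $X$. The compact set $|\kappa|^{-1}Z_m$ is covered by open sets on which (1) holds with fixed $i,j$. After increasing $N$, every ball of radius $2/N$ that meets it lies in one such open set. For a simplex $\nu=(v_0,\dots,v_k)$ of the subdivision of $\kappa$, we then have
$$\psi(\nu)=\sigma(v_0^+(t),\dots,v_k^+(t))=\sigma(v_0(t),\dots,v_k(t))=\sigma\gamma_{\lfloor Nt\rfloor}(\nu).\qquad∎$$

## 4. Ordered domains and ordered targets

Here the sampling time varies with the point of the domain. We choose it to be monotone and to avoid the jumps of $f$.

Each $y\in|X|$ has a unique *normal form* $[\tau,u]$ with $\tau$ nondegenerate and $u$ surjective. Let $\mathrm{Jp}(y)\subset(0,1)$ be the set of jumps of this $u$. It is contained in the set of jumps of every representative of $y$. For a compact interval $J\subset[0,1]$, put
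$$\mathrm{Jp}_J(y)=\chi_J^{-1}\big(\mathrm{Jp}(\chi_J\cdot y)\big).$$
If $J\subset J'$, then $\mathrm{Jp}_J(y)\subset\mathrm{Jp}_{J'}(y)$, because $\chi_J$ factors through $\chi_{J'}$. Write $J\Subset J'$ if $J$ lies strictly between the endpoints of $J'$.

**Lemma 6.** *Let $X$ be inner-regular.*

1. *Suppose $J\Subset J'$ and $\mathrm{Jp}_{J'}([\sigma,u])\subset\operatorname{int}J$. There is a set $S$ of indices such that $\mathrm{Jp}_{J'}([\sigma,u])=\{a_i(u):i\in S\}$, and $\mathrm{Jp}_J([\sigma,u'])=\{a_i(u'):i\in S\}$ for all $u'$ near $u$.*
2. *Let $J\Subset[0,1]$. If $y_n\to y$ in a finite subcomplex, $r_n\in\mathrm{Jp}_J(y_n)$ and $r_n\to r$, then $r\in\mathrm{Jp}(y)$.*
3. *Let $x=[\tau,u]$ be in normal form. There are an open set $U\ni x$ and functions $b_i:U\to\mathbb R$, nonincreasing for $\le_U$, with $b_i([\tau,u'])=a_i(u')$ for $u'$ near $u$.*

*Proof.* (1) Let $m$ and $M$ be the least and greatest values of $u$ on $\operatorname{int}J'$. Write the face $\sigma(m,\dots,M)$ as $\rho s$, with $\rho$ nondegenerate and $s$ a surjection defined on $\{m,\dots,M\}$. Put
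$$S=\{i:m<i\le M,\ s(i-1)<s(i)\}.$$
On $\operatorname{int}J'$, the function $su$ takes the first and last vertices of $\rho$ as values. By inner-regularity its values span a nondegenerate face of $\rho$. So its jumps, namely the $a_i(u)$ with $i\in S$, form $\mathrm{Jp}_{J'}([\sigma,u])$.

For $u'$ near $u$, we have $u'(J)\subset\{m,\dots,M\}$ and $a_i(u')\in\operatorname{int}J$ for $i\in S$. Thus $su'$ takes the first and last vertices as values on $\operatorname{int}J$, and the same argument applies.

(2) Pass to a subsequence with $y_n=[\sigma,u_n]$ and $u_n\to u$. Enlarge $J$ so that its interior contains $\mathrm{Jp}(y)$, and apply (1) with $J'=[0,1]$.

(3) Choose disjoint open intervals $O_i\ni a_i(u)$ inside some $J\Subset[0,1]$. Let $U$ consist of the points $y$ such that, for some $J'\Supset J$, the set $\mathrm{Jp}_{J'}(y)$ lies in $\bigcup O_i$ and meets every $O_i$. Then $x\in U$. Applying (1) to an interval strictly between $J$ and $J'$ shows that $U$ is open.

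Put $b_i(y)=\min(\mathrm{Jp}_J(y)\cap O_i)$. By (1), locally on every simplex $b_i$ is the minimum of a fixed nonempty set of coordinates. So it is nonincreasing for $\le_U$. On $\tau$ near $u$, it equals $a_i$. ∎

**Remark.** If $X$ is inner-regular, a path in $|X|$ that is directed both ways is constant. Otherwise, uncountably many parameters have distinct images in one open cell, and Lemma 6(3) gives a contradiction at a non-isolated such parameter. The generating loop of $|\operatorname{ner}\mathbb Z|$, for the group $\mathbb Z$, is directed both ways: apply the argument of §6.1 to the simplex $(1,-1,1)$. So this thin target is not d-homotopy equivalent to any $|\mathrm{tri}\,D|$.

Now assume the hypotheses of Theorem B. Fix $J=[1/3,2/3]$ and divide it into $N$ equal closed intervals $J_0,\dots,J_{N-1}$. Put
$$\Omega=\{(p,r)\in|K|\times J:r\in\mathrm{Jp}_J(f(p))\}.$$
A vertex $v$ of $\mathrm{sd}_NK$ is *blocked at $j$* if $\Omega$ contains a pair $(p,r)$ with $r\in J_j$ and with $p$ in a closed small simplex having $v$ as a vertex.

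**Lemma 7.** *For all large $N$ there is a function $\theta:(\mathrm{sd}_NK)_0\to\{0,\dots,N-1\}$, nondecreasing along edges, such that no vertex $v$ is blocked at $\theta(v)$.*

*Proof.* Let $R_0$ be the set of all vertices. Let $R_{j+1}$ be the set of vertices reachable by a directed edge path, possibly of length zero, from a vertex of $R_j$ that is blocked at $j$. These sets decrease and are closed under following edges. If $R_N=\varnothing$, take $\theta(v)=\max\{j:v\in R_j\}$.

Suppose that $R_N\ne\varnothing$ for infinitely many $N$. For each such $N$ there are vertices $v_0^N,\dots,v_{N-1}^N$, each reachable from the preceding one, with $v_j^N$ blocked at $j$. Let $j_N(r)$ be the least $j$ with $r\in J_j$. Along a fixed nonprincipal ultrafilter on these $N$, define
$$p(r)=\lim v^N_{j_N(r)}\in|K|\qquad(r\in J).$$
The mesh tends to zero, so $(p(r),r)\in\overline\Omega$. Moreover, every continuous real function on $|K|$ that is nonincreasing along increasing segments is nonincreasing along $r\mapsto p(r)$. In cases (1) and (2), Lemma 6(2) gives $r\in\mathrm{Jp}(f(p(r)))$.

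*Case (1).* The image of $f$ lies in a finite subcomplex. Choose a simplicial map $h:X\to\Delta^L$ that is injective on its vertices. Every $r\in J$ then equals $a_i(|h|f(p(r)))$ for some $i$. Two values $r<r'$ share an index $i$. This is impossible, since $a_i\circ|h|\circ f$ is nonincreasing along increasing segments.

In the other two cases, choose a simplicial map $h:K\to\Delta^L$ that is injective on vertices. Then $|h|p(r)$ is nondecreasing in $r$, and $|h|$ order-embeds every nondegenerate simplex $\kappa$. Hence
$$r<r',\quad p(r)=[\kappa,u],\quad p(r')=[\kappa,u']\quad\Longrightarrow\quad u\le u'.\tag{2}$$

*Case (3).* The set $\overline\Omega$ lies in the finite union of the compact graphs of the functions $a_i\circ g$, where $g$ runs over the given order-preserving lifts on nondegenerate simplices. Two of the points $(p(r),r)$ lie on the same graph. This contradicts (2), since $a_i\circ g$ is order-reversing.

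*Case (2).* There is an uncountable set $T\subset J$ on which $p(r)=[\kappa,u(r)]$ for a fixed nondegenerate $\kappa$, the point $f(p(r))$ lies in a fixed open cell, and $r$ is its $i$th coordinate for a fixed $i$. The set $\{(r,u(r)):r\in T\}$ has a non-isolated point, say at $r_0$.

Take $U$ and $b_i$ from Lemma 6(3) at $f(p(r_0))$. For some $r\ne r_0$ in $T$, we have $b_i(f(p(r)))=r$, and the segment between $u(r)$ and $u(r_0)$ maps into $U$. By (2), this segment is increasing from the smaller parameter to the larger. So $b_i$ strictly increases along $\le_U$, a contradiction. ∎

### Proof of Theorem B

Take $\theta$ from Lemma 7. Let $\nu$ be a simplex of $\mathrm{sd}_NK$ with vertices $v_0,\dots,v_k$. Choose $p$ in its image and $r_0\le\dots\le r_k$ with $r_l\in\operatorname{int}J_{\theta(v_l)}$. Put
$$\psi(\nu)=f(p)(r_0,\dots,r_k).$$
This does not depend on the $r_l$, because $\mathrm{Jp}_J(f(p))$ misses each $J_{\theta(v_l)}$. If the $r_l$ are chosen uniformly and then sorted, the probabilities in (S) are therefore all $0$ or $1$. By connectedness, $\psi(\nu)$ does not depend on $p$ either. Hence $\psi$ commutes with simplicial operators.

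If $p$ has barycentric coordinates $\lambda_l$ in $\nu$, put
$$\Phi_p=\sum_l\lambda_l\,\chi_{J_{\theta(v_l)}}\in\mathcal M.$$
This is continuous in $p$. It is nonincreasing along increasing segments, because $\theta$ is nondecreasing along edges and $\chi_{J_j}$ decreases with $j$.

Compute $\Phi_p\cdot f(p)$ using the normal form of $\chi_J\cdot f(p)$. Its step function is constant on each rescaled interval $J_{\theta(v_l)}$, and the $l$th summand gives weight $\lambda_l$ to that constant value. Thus $\Phi_p\cdot f(p)=|\psi|(p)$. Lemma 2 completes the proof. ∎

### Proof of Corollary E

Lemma 2 gives $|\mu_N|\simeq\mathrm{id}$, so the map is well defined. Theorems A and B give surjectivity.

For injectivity, replace $K$ by a subdivision and suppose that $\alpha_0,\alpha_1:K\to X$ have d-homotopic realizations. A d-homotopy is a directed map $F:|K\times Z|\to|X|$, where $Z$ is a finite path with oriented edges. Take $N$ to be a large power of $3$. An approximation to $F$ on $\mathrm{sd}_NK\times\mathrm{sd}_NZ$ is a zigzag of simplicial homotopies between its two ends. It remains to compare these ends with $\alpha_i\mu_N$.

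If $X$ is thin, Theorem A with $t=1/2$ makes them equal.

Suppose $X$ is ordered. Both the end given by Theorem B and $\alpha_i\mu_N$ send each $p$ into the carrier of $|\alpha_i|(p)$. Every simplicial map $\xi$ with this property is simplicially homotopic to $\alpha_i\gamma_0$. Indeed, carriers are embedded standard simplices, and $\alpha_i\gamma_0(v)$ is the first vertex of the carrier of $|\alpha_i|(v)$. So $\alpha_i\gamma_0\le\xi$ in each carrier, and the standard homotopies in these simplices are compatible.

Suppose $K$ is ordered and $X$ is inner-regular. Then $K\times X$ is inner-regular. To see this, note that a simplex $(\tau s,\tau's')$, with $\tau,\tau'$ nondegenerate and $s,s'$ surjective, is nondegenerate exactly when $(s,s')$ is injective. An inner face preserves this injectivity and replaces $\tau,\tau'$ by faces containing their endpoints, which are nondegenerate.

Apply Theorem B to $(\mathrm{pr}_K,F):|K\times Z|\to|K\times X|$. By the carrier condition, the ends are $(\xi_i,\alpha_i\xi_i)$ with $\xi_i:\mathrm{sd}_NK\to K$ preserving carriers. As above, $\xi_i$ is connected to $\mu_N$ by simplicial homotopies. ∎

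## 5. Arbitrary cubical targets

We now use the usual increasing coordinates $x_l$ on cubes. A simplicial map between triangulations can send an edge to a diagonal, moving several coordinates at once. The next lemma makes those coordinates move at different times.

**Lemma 8.** *Let $C$ be a finite loop-free precubical set and $\psi:\mathrm{tri}\,C\to\mathrm{tri}\,D$ a simplicial map. Let $N=3M$ with $M$ odd and large. There is a directed homotopy $H$ from $|\psi\mu_N|$ to a map that is cubical on $\mathrm{sd}_NC$. If $|\psi|$ is cubical on $C'\subset C$, then $H$ is cubical on $\mathrm{sd}_N(C'\otimes\square^1)$. If $|\psi|$ maps a subcomplex of $C$ into a subcomplex of $D$, so does $H$.*

*Proof.* **Coordinates.** Let $c$ be a $k$-cube of $C$. Adjoining the bottom and top vertices to a chain in $[1]^k$ lifts $\psi c$ to $\widetilde{\mathrm{tri}\,D}$. By Lemma 1, there is therefore a unique factorization
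$$\psi c=d_c\circ\operatorname{ner}\phi_c,$$
where $d_c$ is a nondegenerate cube and $\phi_c:[1]^k\to[1]^{\dim d_c}$ is monotone and preserves bottom and top. We also write $\phi_c$ for its realization, whose components are
$$\phi_{c,i}(x)=\max_{v:\,\phi_{c,i}(v)=1}\ \min_{l:\,v_l=1}x_l.$$
If $|\psi|$ is cubical on $c$, then $\phi_c$ is read-once. Indeed, repeatedly removing constant components and degeneracies from a read-once factorization leads to this unique one.

Let $F$ be a face of $[1]^k$, and let $c|F$ be the corresponding face of $c$. Fix those coordinates of $d_c$ for which $\phi_{c,i}$ is constant on $F$. The resulting face of $d_c$ is uniquely a coordinate projection followed by a nondegenerate cube, and that cube is $d_{c|F}$. So we obtain an injection $\iota_F$ from the coordinates of $d_{c|F}$ to those of $d_c$, with
$$\phi_{c|F,\,j}=\phi_{c,\,\iota_F(j)}\big|_F.$$
By uniqueness of these factorizations, the injections compose correctly for nested faces. In particular, $F\subset F'$ implies $\operatorname{im}\iota_F\subset\operatorname{im}\iota_{F'}$.

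**Timing.** Choose a positive integer function $h$ on the vertices of $\mathrm{sd}_3C$ that strictly increases along edges. Let $R=\max_c\dim d_c$. Within the cube $c$, regard $z\in\{0,1,2,3\}^k$ as the vertex $z/3$. Let $F_z$ be the smallest face containing it, and put $\bar z=\lfloor z/2\rfloor\in[1]^k$.

Put $o_i(z)=j$ if $i=\iota_{F_z}(j)$, and $o_i(z)=0$ if there is no such $j$. Define
$$q_i(z)=(R+1)h(z)+o_i(z).$$
Then
$$z<z'\quad\Longrightarrow\quad q_i(z)<q_j(z')\ \text{ for all }i,j.\tag{3}$$
Take $M$ so large that $q_i(z)\le(M-1)/2$ in every cube.

Write $\rho_j=\chi_{[j/N,(j+1)/N]}$, and call these functions *ramps*. On an interval of the $1/N$-grid, each ramp is $0$, $1$, or the rescaled coordinate. If $\rho_j$ is not identically $0$ there, every ramp with a smaller index is identically $1$.

For $b=1,2,3$, let $m_b=(b-1)M+(M-1)/2$. This is the index of the middle interval of the $b$th third. The map $\mu=|\mu_N|$ applies $\rho_{m_2}$ to each coordinate. Define
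$$T_{i,z}(x,\lambda)=\min\Big(\rho_{N-q_i(z)}(\lambda),\ \min_{l:\,z_l>0}\rho_{m_{z_l}-q_i(z)}(x_l)\Big),$$
$$H_{c,i}(x,\lambda)=\max\Big(\phi_{c,i}(\mu x),\ \max_{z:\,\phi_{c,i}(\bar z)=1}T_{i,z}(x,\lambda)\Big).\tag{4}$$
An empty minimum is $1$. On $c\times[0,1]$, put $H=|d_c|\circ(H_{c,i})_i$.

**Compatibility with faces.** Restrict (4) to a face $F=[v,w]$. The terms with $z\not\le3w$ vanish. Every other term $T_{i,z}$ is at most $T_{i,z\vee3v}$, by (3). So only vertices $z$ in $F$ matter.

If $\phi_{c,i}$ is constant on $F$, it follows that $H_{c,i}$ has the same constant value there. If $i=\iota_F(j)$, the labels $o_i(z)$ for $c$ equal the labels $o_j(z)$ for $c|F$, so $H_{c,i}$ restricts to $H_{c|F,j}$. All other coordinates are discarded by the projection onto $d_{c|F}$.

Thus the formulas glue. They are continuous and order-preserving, so $H$ is directed. Each cube $c$ stays in $d_c$, which proves the last assertion of the lemma.

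**The ends.** At $\lambda=0$ every $T_{i,z}$ vanishes, so $H(-,0)=|\psi\mu_N|$. At $\lambda=1$ the first entry of (4) is redundant. Indeed, if it is positive, there is a vertex $v$ with $\phi_{c,i}(v)=1$ and $\rho_{m_2}(x_l)>0$ whenever $v_l=1$. Then $T_{i,2v}(x,1)=1$.

**The read-once property.** Let $Q$ be a top-dimensional cube of the $1/N$-grid in $[0,1]^k\times[0,1]$. Its $x$-part lies in $\prod_l[y_l/3,(y_l+1)/3]$ for some $y\in\{0,1,2\}^k$. Let $F=[\bar y,\overline{y+\mathbf 1}]$.

On $Q$ we have $\mu x\in F$, and the terms with $z\not\le y+\mathbf 1$ vanish. So if $\phi_{c,i}$ is constant on $F$, then $H_{c,i}$ has that constant value on $Q$. Consequently
$$H|_Q=|d_{c|F}|\circ(H_{c,i})_{i\in\operatorname{im}\iota_F}.$$

Call a term $T_{i,z}$ of (4) *active* if $i\in\operatorname{im}\iota_F$, the function $H_{c,i}$ is not identically $1$ on $Q$, and $T_{i,z}$ is not identically $0$ on $Q$. Active terms have three properties.

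- If $T_{i,z}$ is active, then $y\le z\le y+\mathbf 1$. Otherwise $z\vee y>z$, and (3) makes the term $T_{i,z\vee y}$ identically $1$ on $Q$.
- If $T_{i,z}$ and $T_{j,z'}$ are active, then $z$ and $z'$ are comparable. Otherwise $z\vee z'$ strictly exceeds both, and (3) makes $T_{i,z\vee z'}$ identically $1$ on $Q$.
- If $y\le z\le y+\mathbf 1$, then $F\subset F_z$, as one checks in each coordinate. So the labels $o_i(z)$ for $i\in\operatorname{im}\iota_F$ are nonzero and distinct.

Together with (3), these show that distinct active terms have distinct values of $q_i(z)$.

On $Q$, the variable $x_l$ occurs in an active term only if the $l$th interval of $Q$ has index $m_{y_l+1}-q_i(z)$. So it occurs in at most one active term. The same holds for $\lambda$. The first entries $\phi_{c,i}(\mu x)$ involve $x_l$ only if that index is $m_2$, and then no active term involves $x_l$.

Hence the displayed tuple is read-once on $Q$ whenever $\phi_c$ is read-once. At $\lambda=1$ it is always read-once, because the first entries can be omitted. ∎

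### Proof of Theorem C

Take all subdivision factors to be powers of $3$, so that $\mu_N\mu_{N'}=\mu_{NN'}$. Given a directed map $f:|C|\to|D|$, Theorem A gives a simplicial approximation on a subdivision of $C$. Lemma 8 makes it cubical after a further subdivision. This proves surjectivity.

For injectivity, replace $C$ by a subdivision and let $\alpha_0\simeq\alpha_1$ be cubical maps on $C$. They are realizations of simplicial maps between the triangulations. View the d-homotopy as a directed map on $|C\otimes Z|$, with $Z$ a finite path with oriented edges. The precubical set $C\otimes Z$ is loop-free.

Theorem A with $t=1/2$ gives a simplicial approximation whose ends are the cubical maps $\alpha_i\mu_N$. Apply Lemma 8 to it, with subdivision factor $N'$. The map $H(-,1)$ is a zigzag of cubical homotopies between its two ends. The restriction of $H$ to the $i$th end is a sequence of cubical homotopies joining $\alpha_i\mu_{NN'}$ to that end. So $\alpha_0$ and $\alpha_1$ agree in the colimit.

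For pairs $(C,C')\to(D,D')$, it remains to check that Theorem A keeps $|C'|$ in $|D'|$. Reparametrizations preserve subcomplexes. For $y\in|D'|$, the lift $\ell_W(y,r)$ lies in $\widetilde{\mathrm{tri}\,D'}$, which is a union of components of $\widetilde{\mathrm{tri}\,D}$ by Lemma 1. So the approximation and its homotopies preserve the pair. ∎

## 6. Proof of Theorem D

### 6.1. The simplicial example

Consider the nerve of the preorder on $\{0,1\}$ in which $0\le1\le0$. Its simplices are the nonempty binary words. Let $A_3$ and $A_5$ be the simplicial subsets generated by $0101$ and $010101$. Let $X$ and $K$ be their respective quotients obtained by identifying the two vertices.

Both contain the loop $g=01$. Write $g(a)$ for its point with jump at $a$. Define $f:|K|\to|X|$ by $f([w,u])=g(a)$, where $a$ is the measure of $\{r:w_{u(r)}=0\}$. This map is continuous and is the identity on the loop $g$.

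*The map $f$ is directed.* Let $a<a'$. The edge $g$ gives an increasing segment from $g(a')$ to $g(a)$. In the simplex $0101$, take the coordinates $(a,b,a')$ and lower $b$ from $a'$ to $a$. This is an increasing segment from $g(a)$ to $g(a')$.

If $U\subset|X|$ is open and $g(a_0)\in U$, both segments lie in $U$ when $a,a'$ are near $a_0$. So any two points of a component of $U\cap|g|$ are related both ways by $\le_U$. Every continuous map into this circle, including $f$, is therefore directed as a map to $|X|$.

*There is no approximation.* Let $c$ be the normalized integral cocycle on $X$ with $c(01)=1$ and $c(10)=-1$. Suppose that $\psi:\mathrm{sd}_NK\to X$ is classically homotopic to $f$. Then $\psi^*c$ sums to $1$ along the subdivided loop $g$.

For $0\le j<N$, define a simplicial map $\iota_j:A_5\to\mathrm{sd}_NK$ on words $w$ of length $k+1$ by
$$\iota_j(w)=0^{\,j(k+1)}\;w\;1^{\,(N-1-j)(k+1)}.$$
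This is well defined, since prefixing zeros and appending ones preserves membership in $A_5$. The edges $\iota_j(01)$ are the $N$ pieces of $g$. So for some $j$, the cocycle $(\psi\iota_j)^*c$ is nonzero on $01$. The triangle $010$ shows that it is also nonzero on $10$.

All five consecutive edges of $\psi\iota_j(010101)$ are therefore nondegenerate. So this $5$-simplex is nondegenerate, contradicting $\dim X=3$. ∎

### 6.2. The cubical example

Let $D$ have one vertex, one edge $e$, and one square $d$ with all four sides equal to $e$. Then $H_1(D)=\mathbb Ze$ and $H_2(D)=\mathbb Zd$.

Let $C$ have one vertex, three edges $a,g,z$, and the four squares below. Let $f$ send $a$ to $e$, send $g$ to the diagonal of $d$, and collapse $z$. The last column extends $f$ to a piecewise linear directed map.

| square | bottom | top | left | right | $f(x,y)$ |
|---|---|---|---|---|---|
| $S_1$ | $a$ | $g$ | $z$ | $a$ | $d(x,\min(x,y))$ |
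| $S_1'$ | $a$ | $g$ | $z$ | $a$ | $d(\min(x,y),x)$ |
| $S_2$ | $g$ | $a$ | $a$ | $z$ | $d(x,\max(x,y))$ |
| $S_2'$ | $g$ | $a$ | $a$ | $z$ | $d(\max(x,y),x)$ |

For $n=1,2$, the square $S_n$ covers one half of $d$ positively, and $S_n'$ covers the other half negatively. So $f$ sends each cycle $S_n-S_n'$ to $[d]\ne0$.

Suppose that $\psi$ is cubical on $\mathrm{sd}_NC$ and classically homotopic to $f$. Each small edge maps to $e$ or to the vertex. Number the pieces of each edge $0,\dots,N-1$. By the map on $H_1$, exactly one piece $j$ of $a$ maps to $e$, exactly two pieces $j_1<j_2$ of $g$ do, and no piece of $z$ does.

On each subdivided square, let $L(i,k)\in\{0,1,2\}$ count the edges mapped to $e$ along a monotone grid path from $(0,0)$ to $(i,k)$. This is well defined because $e\mapsto1$ is a cocycle, and it is nondecreasing in $i$ and $k$. If the small square with lower corner $(i,k)$ maps onto $d$, then $L(i,k)=0$ and $L(i+1,k+1)=2$. Hence
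$$L(i,0)=0,\qquad L(i+1,N)=2.\tag{5}$$

By the map on $H_2$, such a small square occurs in $S_1$ or $S_1'$. There, (5) gives $j_2\le i\le j$. Such a small square also occurs in $S_2$ or $S_2'$, say in column $i'$. There $L(0,N)=1$, and (5) gives $j\le i'\le j_1$. Thus $j_2\le j\le j_1$, a contradiction. ∎

The first example uses the stream structure of [K1]. The second map is order-preserving on every cube, so that example applies equally to d-spaces. It shows that loop-freeness cannot be removed from Theorem C.
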